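\documentclass{amsart}

\newcommand{\BF}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Kb}{\overline{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Curves with bounded defect]
{Curves of genus $4$, $6$, and $8$ with bounded defect
 in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Serre asked whether, for fixed $g$, the largest number of points on a
genus-$g$ curve over $\BF_q$ stays within a bounded distance of the Weil
bound.  We show that it does for $g=4$ and $g=6$ as $q$ runs through the
powers of $3$, and for $g=8$ as $q$ runs through the powers of~$2$.
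In each case we write down a one-parameter family of curves whose
Jacobians are isogenous to powers of a varying elliptic curve.  We also
give such a family in genus~$12$.  The families of genus $8$ and $12$
show that two theorems of Lu and Zuo on the Torelli locus do not extend
to characteristic~$2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

Weil's theorem, as sharpened by Serre, says that a curve of genus $g$
over $\BF_q$ has at most $q+1+gm$ rational points, where
$m=\lfloor 2\sqrt{q}\rfloor$.  The amount by which a curve misses this
bound is its \emph{defect}.  Let $N_q(g)$ be the largest number of
points on a genus-$g$ curve over~$\BF_q$.  In his 1985 lectures
Serre~\cite[\S4.3]{Serre} asked whether the smallest defect
$q+1+gm-N_q(g)$ is bounded when $g$ is fixed and $q$ varies.  It is
bounded for $g\le 2$.  In genus $3$ there is always a curve within $3$
of either the upper or the lower Weil--Serre bound~\cite{Lauter}, and
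curves of bounded defect were found in characteristic $3$ by Auer and
Top~\cite{AT} and in characteristic $2$ by Nart and
Ritzenthaler~\cite{NR}.

Much less is known in higher genus.  Bergstr\"om, Howe, Lorenzo
Garc\'\i a, and Ritzenthaler~\cite{BHLR} proved that the smallest defect
is $o(\sqrt q\,)$ for every fixed~$g$.  Howe~\cite{Howe} gave an
algorithm that is expected to find genus-$4$ curves of defect at most
$4$ over most finite fields, but its analysis is heuristic.  We know of
no published pair $(g,p)$ with $g\ge4$ for which the smallest defect has
been shown to be bounded as $q$ runs through all powers of~$p$.
Moreover, a heuristic count in~\cite[\S2]{BHLR} suggests that for $g>6$
there are too few abelian varieties at the Weil--Serre bound for any of
them to be a Jacobian by chance.

In this paper we answer Serre's question for three such pairs, namely
$(4,3)$, $(6,3)$, and $(8,2)$.  In each case we give a family of curves
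whose Jacobians are isogenous to the $g$-th power of an elliptic curve,
and we show that the number of points on this elliptic curve is
restricted only by a congruence.  The constructions are particular to
characteristics $2$ and~$3$, and we do not settle Serre's question in
general.  Throughout, a curve given by affine equations is understood to
be the associated smooth projective curve.

The first two families are defined over an arbitrary field $K$ of
characteristic~$3$.  For $s\in K^*$ let $E(s)$ be the elliptic curve
$$y^2=x^3+x^2-s^2,$$
and let $C(s)$ be the curve defined by the two equations
$$y^2=-x(x^3-x-s),\qquad z^2=-x(x^3-x+s).$$

\begin{theorem}
\label{T-4}
Let $K$ be a field of characteristic $3$ and let $s\in K^*$.  Then
$C(s)$ has genus~$4$, and its Jacobian is isogenous over $K$ to
$E(s)^4$.  Furthermore, for every power $q$ of $3$ we have
$$N_q(4)\ge q+1+4\lfloor 2\sqrt q\rfloor-20.$$
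\end{theorem}

For the second family, suppose $a\in K\setminus\BF_3$, put $s=a^3-a$,
and let $D(a)$ be the curve defined by
$$y^2=(x^3-x)(x^3-x-s),\qquad z^2=(x^3-x)(x^3-x+s).$$

\begin{theorem}
\label{T-6}
Let $K$ be a field of characteristic $3$ and let
$a\in K\setminus\BF_3$.  Then $D(a)$ has genus~$6$, and its Jacobian is
isogenous over $K$ to $E(a^3-a)^6$.  Furthermore, for every power $q$
of $3$ we have
$$N_q(6)\ge q+1+6\lfloor 2\sqrt q\rfloor-66.$$
\end{theorem}

Now let $K$ be a perfect field of characteristic~$2$.  For $c\in K^*$
and $d\in K$ let $F(c,d)$ be the elliptic curve
$$y^2+y=cx+\frac1x+d,$$
with origin the point above $x=\infty$, and let $H(c,d)$ be the curve
$$y^2+y=cx+\frac{1}{cx^8+cx^4+x}+d.$$
The right-hand side of the last equation has nine poles, all simple, so
$H(c,d)$ is hyperelliptic of genus~$8$.  The parameter $d$ only selects
a quadratic twist.

\begin{theorem}
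\label{T-8}
Let $K$ be a perfect field of characteristic $2$, let $c\in K^*$ and
$d\in K$, and suppose $T^8+c^2T^2+cT+c^8$ splits completely over~$K$.
Then the Jacobian of $H(c,d)$ is isogenous over $K$ to $F(c,d)^8$.
Furthermore, for every power $q$ of $2$ there is a hyperelliptic curve
of genus $8$ over $\BF_q$ with defect at most $760$, so that
$$N_q(8)\ge q+1+8\lfloor 2\sqrt q\rfloor-760.$$
\end{theorem}

The same method produces one more family.

\begin{theorem}
\label{T-12}
Let $K$ be an algebraically closed field of characteristic $2$ and let
$t\in K^*$.  Then the equation
$$y^4+y=t^2\Bigl(x+\frac{1}{(x^4+x)^2}\Bigr)$$
defines a curve of genus $12$ whose Jacobian is isogenous to
$F(t^3,0)^{12}$.
\end{theorem}

Over an algebraically closed field of characteristic $2$, every ordinary
elliptic curve is one of the $F(c,0)$.  Thus the eighth power of
\emph{every} such curve is isogenous to a hyperelliptic Jacobian, and
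its twelfth power is isogenous to a Jacobian.  Over the complex numbers
this cannot happen:  Lu and Zuo~\cite{LZ} proved that for $g>11$ no
Shimura curve parametrizing abelian varieties isogenous to $g$-th powers
of elliptic curves is generically contained in the Torelli locus, and
that for $g>7$ no Shimura curve is generically contained in the
hyperelliptic Torelli locus.  So in characteristic $2$ the analogue of
each theorem fails in the first genus to which the theorem applies.
Ordinary curves of large genus whose Jacobians are isogenous to powers of
elliptic curves were constructed by Bouw, Diem, and
Scholten~\cite{BDS,DS}, but their constructions use particular elliptic
curves over finite fields.

Several of our ingredients are familiar.  The curve $C(s)$ is a special
case of the fiber products studied in~\cite{Howe}, and fiber products of
Artin--Schreier curves were used to make curves with many points by van
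der Geer and van der Vlugt~\cite{GV}.  The point counts of $E(s)$ and
$F(c,0)$ are given by Kloosterman sums~\cite{KL}, and isogenies have been
used before to prove identities among these sums; see
Lison\v{e}k~\cite{Lisonek}.  The observation behind Theorems~\ref{T-8}
and~\ref{T-12} is that for $\ell=7$ and $\ell=3$ the parameters of the
curves $\ell$-isogenous to $F(c,0)$ form a coset of an additive group.
This lets us glue all of them into a Jacobian with no other factors.

Section~\ref{S-elliptic} collects the facts we need about split
Jacobians and elliptic curves.  Theorems~\ref{T-4} and~\ref{T-6} are
proved in Section~\ref{S-char3}, Theorem~\ref{T-8} in
Section~\ref{S-8}, and Theorem~\ref{T-12} in Section~\ref{S-12}.
Section~\ref{S-examples} contains numerical examples.

\section{Split Jacobians and ordinary elliptic curves}
\label{S-elliptic}

All of our curves are abelian covers of $\BP^1$ of exponent~$2$, and we
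decompose their Jacobians with the following standard result
(compare~\cite{KR}).

\begin{proposition}
\label{P-split}
Let $X$ be a geometrically irreducible curve over a field $K$, and let
$G\cong(\BZ/2\BZ)^r$ be a group of $K$-automorphisms of $X$ with
$X/G\cong\BP^1$.  Then $\Jac X$ is isogenous over $K$ to the product of
the Jacobians of the curves $X/G'$, where $G'$ ranges over the subgroups
of index~$2$ in~$G$.
\end{proposition}

\begin{proof}
The idempotents $e_\chi\in\BQ[G]$ attached to the characters of $G$
decompose $\Jac X$ up to $K$-isogeny.  The trivial character contributes
$\Jac(X/G)=0$.  If $\chi$ is nontrivial with kernel $G'$, then
$e_1+e_\chi$ is the average of the elements of $G'$, so $\chi$
contributes $\Jac(X/G')$.
\end{proof}

Suppose $\Jac X$ is isogenous over $\BF_q$ to $E^g$, where $E$ is an
elliptic curve with $q+1+t$ points.  Then $X$ has $q+1+gt$ points, so
its defect is $g(m-t)$.  We therefore need elliptic curves for which $t$
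is close to $m$ and which have enough rational isogenies.

\begin{proposition}
\label{P-Deuring}
Let $t$ be an integer coprime to $q$ with $|t|\le m$.  There is an
ordinary elliptic curve $E$ over $\BF_q$ with $q+1+t$ points that has
the following properties{\/\rm:}
\begin{itemize}
\item[(a)] If $q$ is odd and $4$ divides $q+1+t$, then all the points of
$E[2]$ are rational.
\item[(b)] If $\ell$ is an odd prime and $\ell^2$ divides $t^2-4q$, then
every subgroup of $E$ of order $\ell$ is defined over~$\BF_q$.
\end{itemize}
\end{proposition}

\begin{proof}
By Deuring's theorem~\cite[Thms.~4.1 and~4.2]{Waterhouse} there is an
ordinary elliptic curve with $q+1+t$ points whose endomorphism ring is
the maximal order $\CO$ of $\BQ(\pi)$, where $\pi$ is the Frobenius
endomorphism.  In case~(a), the element $\pi-1$ has even trace $-t-2$
and has norm $q+1+t$ divisible by~$4$, so it lies in~$2\CO$.  In
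case~(b), the discriminant of $\CO$ is not divisible by $\ell^2$, so
$\ell$ divides the conductor of $\BZ[\pi]$.  Hence
$\pi\in\BZ+\ell\CO$, and $\pi$ acts on $E[\ell]$ as a scalar.
\end{proof}

In characteristic $3$ we obtain the following.

\begin{proposition}
\label{P-char3}
Let $q$ be a power of $3$ and let $N$ be an integer with
$|N-q-1|\le m$.  If $N$ is congruent to $0$, $3$, or $9$ modulo $12$,
then there is an $s\in\BF_q^*$ with $\#E(s)(\BF_q)=N$.  If $N$ is
divisible by $12$, then we may take $s=a^3-a$ for some $a\in\BF_q$.
\end{proposition}

\begin{proof}
The integer $t=N-q-1$ is coprime to~$3$; let $E$ be the curve given by
Proposition~\ref{P-Deuring}.  Since $E$ is ordinary, it has a model
$y^2=x^3+a_2x^2+a_6$ with $a_2a_6\ne0$.  The Hasse invariant of this
model is $a_2$, so $N=1-a_2^{(q-1)/2}$ in $\BF_q$
(see~\cite[Appendix~A and the proof of Thm.~V.4.1]{Silverman}).
Therefore $a_2$ is a square, and after scaling $x$ and $y$ we may write
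$E$ as $y^2=x^3+x^2-c$ with $c\ne0$.

The cubic $x^3+x^2-c$ has discriminant~$c$.  It is irreducible if $N$ is
odd, and by Proposition~\ref{P-Deuring}(a) it splits completely if $4$
divides~$N$.  In both cases its discriminant is a square, so $c=s^2$ for
some $s\in\BF_q^*$.  If $4$ divides $N$, let $e\in\BF_q$ be a root of
the cubic and put $a=s/e$.  Then $a^2=e+1$, so $a^3-a=ae=s$.
\end{proof}

Next suppose $K$ is a perfect field of characteristic~$2$.  The
substitution $X=cx$, $Y=cxy$ identifies $F(c,0)$ with the curve
$$Y^2+XY=X^3+cX,$$
which has $j$-invariant $c^{-2}$ and on which $(\sqrt c,0)$ is a point of
order~$4$.  The curve $F(c,d)$ is the quadratic twist of $F(c,0)$
associated to the polynomial $z^2+z+d$.  An elliptic curve in
characteristic $2$ is ordinary exactly when its $j$-invariant is
nonzero, and then its only automorphisms are~$\pm1$.  It follows that
every ordinary elliptic curve over $K$ is isomorphic to some $F(c,d)$.
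It also follows that $F(c,0)$ is the only curve over $K$ with
$j$-invariant $c^{-2}$ that has a rational point of order~$4$, because
Galois acts on the two geometric points of order $4$ of a twist through
the twisting character.

For $c\in K^*$ we define
$$f_3(c,T)=T^4+cT+c^4\qquad\text{and}\qquad
  f_7(c,T)=T^8+c^2T^2+cT+c^8.$$

\begin{proposition}
\label{P-char2}
Let $K$ be a perfect field of characteristic $2$, let $c\in K^*$ and
$d\in K$, and let $\ell$ be $3$ or~$7$.
\begin{itemize}
\item[(a)] If $b\in K$ is a root of $f_\ell(c,T)$, then $F(b,d)$ is
isogenous over $K$ to $F(c,d)$.
\item[(b)] If every subgroup of $F(c,d)$ of order $\ell$ is defined over
$K$, then $f_\ell(c,T)$ splits completely over~$K$.
\end{itemize}
\end{proposition}

\begin{proof}
Modulo $2$, the classical modular polynomials of levels $3$ and $7$ are
\begin{align}
\Phi_3(X,Y)&=X^4+X^3Y^3+Y^4,\notag\\
\Phi_7(X,Y)&=X^8+X^7Y^7+X^6Y^6+Y^8\label{E-Phi7}
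\end{align}
(see~\cite[\S III.8]{BSS}).  Hence
$$(cT)^{2\ell+2}\,\Phi_\ell(c^{-2},T^{-2})=f_\ell(c,T)^2.$$
The polynomial $f_\ell(c,T)$ has derivative $c$ and nonzero constant
term, so it has $\ell+1$ distinct nonzero roots.  On the other hand, the
roots of $\Phi_\ell(c^{-2},Y)$ are the $j$-invariants of the quotients
of $F(c,d)$ by its $\ell+1$ subgroups $G$ of order~$\ell$.  So the map
$G\mapsto j(F(c,d)/G)^{-1/2}$ is a Galois-equivariant bijection from
these subgroups to the roots of $f_\ell(c,T)$.  This proves~(b).

To prove~(a) we may twist both curves and assume that $d=0$.  The
subgroup $G$ that corresponds to $b$ is defined over~$K$.  The quotient
$F(c,0)/G$ has $j$-invariant $b^{-2}$, and it has a rational point of
order $4$ because $\ell$ is odd.  It is therefore isomorphic over $K$ to
$F(b,0)$.
\end{proof}

\begin{rem}
One can check Equation~\eqref{E-Phi7} without a table.  Let $u$ be the
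usual parameter at the cusp.  Modulo $2$, the expansion of $1/j$ is
$\delta=\sum u^{a^2}$, where the sum is over the positive odd integers.
Put $\delta'=\delta(u^7)$.  The coefficient of $u^{8n}$ in
$\delta\delta'$ counts the positive odd solutions of $a^2+7b^2=8n$.
Since $\BQ(\sqrt{-7}\,)$ has class number $1$ and $2$ splits in it, this
count is the number of ideals whose norm is the odd part of~$n$, and it
is odd exactly when that odd part is a square or $7$ times a square.
Thus $\delta\delta'=\sum_{k\ge0}(\delta+\delta')^{8\cdot2^k}$, and so
$(\delta\delta')^2+\delta\delta'=(\delta+\delta')^8$.  This gives
Equation~\eqref{E-Phi7}, because $\Phi_7$ is monic of degree $8$ in $Y$
and is irreducible modulo~$2$ by a theorem of Igusa~\cite{Igusa}.
\end{rem}

\section{Proofs of Theorems~\ref{T-4} and~\ref{T-6}}
\label{S-char3}

In this section $K$ is a field of characteristic $3$ and $s$ is an
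element of~$K^*$.  We write $P$ for the polynomial $x^3-x$.  The
polynomials $P$, $P-s$, and $P+s$ are separable and pairwise coprime.
In particular, $C(s)$ and $D(a)$ are geometrically irreducible
$(\BZ/2\BZ)^2$-covers of the $x$-line.

We begin with the genus-$2$ curve $B(s)$ defined by $y^2=P^2-s^2$, and
we claim that its Jacobian is isogenous over $K$ to~$E(s)^2$.  Put
$u=x^2$, so that $P^2=u(u-1)^2$.  Then $B(s)$ is a $(\BZ/2\BZ)^2$-cover
of the $u$-line, and the three intermediate curves are the $x$-line and
the curves
$$y^2=u(u-1)^2-s^2\qquad\text{and}\qquad
  w^2=u\bigl(u(u-1)^2-s^2\bigr).$$
Setting $X=u-1$ turns the first of these into~$E(s)$.  In the second we
set $u=1/(1+v)$ and find that
$$(w/u^2)^2=v^2-s^2(1+v)^3=-s^2v^3+v^2-s^2.$$
With $X=-s^2v$ and $Y=s^2w/u^2$ this becomes $Y^2=X^3+X^2-s^6$.  This is
the curve $E(s^3)$, which is the image of $E(s)$ under the Frobenius
isogeny of degree~$3$.  The claim now follows from
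Proposition~\ref{P-split}.

\begin{proof}[Proof of Theorem~{\rm\ref{T-4}}]
The three double covers of the $x$-line that lie below $C(s)$ are
$B(s)$ and the two curves $y^2=-x(P\mp s)$.  The substitution
$X=\pm s/x$, $Y=sy/x^2$ turns the equation $y^2=-x^4+x^2\pm sx$ into
$Y^2=X^3+X^2-s^2$, so each of the latter two curves is isomorphic
to~$E(s)$.  By Proposition~\ref{P-split}, the Jacobian of $C(s)$ is
isogenous over $K$ to~$E(s)^4$.

Now take $K=\BF_q$.  Any six consecutive integers include one that is
congruent to $0$, $3$, or $9$ modulo~$12$, so there is such an integer
$N=q+1+t$ with $m-5\le t\le m$.  Since $m\ge3$ we have $|t|\le m$.  By
Proposition~\ref{P-char3} there is an $s$ for which $E(s)$ has $N$
points, and then $C(s)$ has defect $4(m-t)\le20$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T-6}}]
Let $s=a^3-a$.  The three double covers of the $x$-line that lie below
$D(a)$ are $B(s)$ and the two curves $y^2=P(P\pm s)$.  Replacing $x$
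with $x\pm a$ replaces $P$ with $P\pm s$, and so it replaces
$P(P\pm s)$ with
$$(P\pm s)(P\pm2s)=P^2-s^2.$$
Thus all three curves are isomorphic over $K$ to $B(s)$, and by
Proposition~\ref{P-split} the Jacobian of $D(a)$ is isogenous over $K$
to~$E(s)^6$.

Now take $K=\BF_q$.  The asserted lower bound is negative when $q=3$, so
we may assume that $q\ge9$ and $m\ge6$.  Choose a multiple $N=q+1+t$ of
$12$ with $m-11\le t\le m$.  Then $|t|\le m$, and
Proposition~\ref{P-char3} provides an $a\in\BF_q\setminus\BF_3$ for
which $E(a^3-a)$ has $N$ points.  The curve $D(a)$ has defect
$6(m-t)\le66$.
\end{proof}

\section{Proof of Theorem~\ref{T-8}}
\label{S-8}

Let $L=K(x,y)$ be the function field of $H(c,d)$ and put
$r=cx^8+cx^4+x$, so that $L$ has degree $16$ over~$K(r)$.  Let
$R\subset K$ be the set of roots of $f_7(c,T)$.  The polynomial
$T^8+c^2T^2+cT$ is additive and separable, so its roots form a group $W$
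of order~$8$, and $R$ is a coset of~$W$.

For $b\in R$ we define
$$z_b=(b+c)x+(b+c)^2x^2+\bigl((b+c)^4+bc\bigr)x^4.$$
Using the relation $b^8+c^8+b^2c^2=bc$ we compute that
$$z_b^2+z_b=(b+c)x+bcx^4+bcx^8=br+cx,$$
and therefore
$$(y+z_b)^2+(y+z_b)=br+\frac1r+d.$$
Now consider the subset
$$V=\{\,wr : w\in W\,\}\cup\{\,br+1/r+d : b\in R\,\}$$
of $K(r)$.  It is an additive group of order $16$ that is generated by
the elements of the second kind, so each of its elements has the form
$z^2+z$ with $z\in L$.  But a nonzero element of $V$ has a simple pole
at $r=\infty$, so it does not have this form with $z\in\Kb(r)$.  By
Artin--Schreier theory, $L$ is a Galois extension of $K(r)$ with group
$(\BZ/2\BZ)^4$, and its quadratic subextensions are given by the
equations $z^2+z=v$ for the nonzero $v\in V$.  The seven elements $wr$
give curves of genus~$0$, and the other eight give the curves $F(b,d)$.
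Propositions~\ref{P-split} and~\ref{P-char2}(a) now show that
$\Jac H(c,d)$ is isogenous over $K$ to~$F(c,d)^8$.

It remains to bound the defect when $q=2^n$.  If $m<48$, then either
$H(1,0)$ or its quadratic twist has at least $q+1$ points and so has
defect at most $8m<760$.  Suppose that $m\ge48$.  Since
$10^2\equiv2\pmod{49}$, an integer $t$ satisfies $t^2\equiv4q\pmod{49}$
whenever $t\equiv\pm2\cdot10^n\pmod{49}$.  The odd integers of this form
make up two distinct classes modulo~$98$, so consecutive ones differ by
at most~$96$.  Choose one with $m-95\le t\le m$; then $|t|\le m$.

By Proposition~\ref{P-Deuring}(b) there is an ordinary elliptic curve
over $\BF_q$ with $q+1+t$ points, all of whose subgroups of order $7$
are defined over~$\BF_q$.  Write this curve as $F(c,d)$.
Proposition~\ref{P-char2}(b) shows that $f_7(c,T)$ splits completely
over~$\BF_q$.  So the first part of the theorem applies, and $H(c,d)$
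has defect $8(m-t)\le760$.
\qed

\section{Proof of Theorem~\ref{T-12}}
\label{S-12}

We argue as in the preceding section, with $3$-isogenies in place of
$7$-isogenies.  Let $L=K(x,y)$, where $y$ is a root of the equation in
the theorem, and put $r=x^4+x$.  The degree of $L$ over $K(r)$ is at
most~$16$.  Choose $e\in K$ with $e^4+e=t^2$, and note that $e^4$ does
not lie in~$\BF_4$.  The function $y'=y+ex$ satisfies
$$(y')^4+y'=e^4r+\frac{t^2}{r^2}.$$

Let $\lambda$ and $\mu$ be elements of $\BF_4$.  If we put
$h=\lambda x+\mu y'$, then
$$h^4+h=(\lambda+\mu e^4)r+\frac{\mu t^2}{r^2},$$
and so the element $z=h^2+h+\mu^2t/r$ of $L$ satisfies
\begin{equation}
\label{E-12}
z^2+z=(\lambda+\mu e^4)r+\frac{\mu^2t}{r}.
\end{equation}
The right-hand side of Equation~\eqref{E-12} is additive in
$(\lambda,\mu)$, and it has a simple pole at $r=\infty$ unless
$\lambda=\mu=0$.  It follows that $L$ is a Galois extension of $K(r)$
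with group $(\BZ/2\BZ)^4$, whose quadratic subextensions are given by
Equation~\eqref{E-12}.  In particular, the equation in the theorem is
irreducible.

The three quadratic subextensions with $\mu=0$ have genus~$0$.  If
$\mu\ne0$, then scaling $r$ by $\mu^2t$ turns Equation~\eqref{E-12} into
the equation for $F(t\beta,0)$, where $\beta=e^4+\lambda\mu^2$.  We have
$\beta^4+\beta=(e^4+e)^4=t^8$, so
$$f_3(t^3,t\beta)=t^4(\beta^4+\beta)+t^{12}=0.$$
By Proposition~\ref{P-char2}(a), each of these twelve curves is
isogenous to $F(t^3,0)$, and the theorem follows from
Proposition~\ref{P-split}.
\qed

\begin{rem}
This argument does not answer Serre's question for $g=12$ in
characteristic~$2$.  It uses all four $3$-isogenies from $F(t^3,0)$.
When $q$ is an odd power of $2$, Frobenius has determinant $-1$ on the
$3$-torsion of every elliptic curve over $\BF_q$, so these isogenies
cannot all be rational.
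\end{rem}

\section{Examples}
\label{S-examples}

For individual fields our constructions can do much better than the
constants in the theorems.

\begin{example}
For $q=3^{13}$ we have $N_q(4)=1604424$, which is the Weil--Serre bound.
\end{example}

\begin{proof}
Here $m=2525$, and $q+1+m=1596849$ is congruent to $9$ modulo~$12$.  So
we may take $t=m$ in the proof of Theorem~\ref{T-4}.
\end{proof}

\begin{example}
There is a curve of genus $6$ over $\BF_{3^7}$ with $2740$ points.  Its
defect is~$6$.
\end{example}

\begin{proof}
Here $m=93$, and $q+1+92=2280$ is divisible by~$12$.  Take $t=92$ in the
proof of Theorem~\ref{T-6}.
\end{proof}

\begin{example}
There is a hyperelliptic curve of genus $8$ over $\BF_{2^{21}}$ with
$2120297$ points.  Its defect is~$24$.
\end{example}

\begin{proof}
Here $m=2896$.  We have $2893\equiv2$ and $2^{21}\equiv1$ modulo~$49$,
so we may take $t=2893$ in the proof of Theorem~\ref{T-8}.
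\end{proof}

\begin{example}
Over $\BF_{128}$, the Jacobian of the genus-$8$ curve
$$y^2+y=x+\frac{1}{x^8+x^4+x}+1$$
is isogenous to the eighth power of an elliptic curve, and the curve has
$233$ points.
\end{example}

\begin{proof}
The curve $F(1,0)$ has $4$ points over $\BF_2$, so its Frobenius $\pi$
satisfies $\pi^2+\pi+2=0$.  We compute that $\pi^7=7\pi+10$.  This
element has trace $13$ and acts as a scalar on the $7$-torsion, so
$f_7(1,T)$ splits over $\BF_{128}$ by Proposition~\ref{P-char2}(b).
Over this field $F(1,1)$ is the nontrivial twist of $F(1,0)$, and it has
$129+13$ points.  By Theorem~\ref{T-8}, the curve $H(1,1)$ has
$129+8\cdot13=233$ points.
\end{proof}

\end{document}
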